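\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\varepsilon}\def\s{\sigma}\def\R{\mathbb R}
\def\wt{\widetilde}\def\wh{\widehat}
\def\jxi{\langle\xi\rangle}\def\jeta{\langle\eta\rangle}
\def\jt{\langle t\rangle}\def\jtau{\langle\tau\rangle}
\def\jx{\langle x\rangle}\def\jnab{\langle\nabla\rangle}
\def\cA{\mathcal A}\def\cR{\mathcal R}\def\cK{\mathcal K}
\def\cJ{\mathcal J}\def\cN{\mathcal N}\def\cH{\mathcal H}
\def\cT{\mathcal T}\def\cQ{\mathcal Q}\def\dd{\mathfrak d}
\def\bu{\mathbf u}\def\bv{\mathbf v}\def\by{\mathbf y}\def\bp{\mathbf p}
\def\bg{\mathbf g}\def\bh{\mathbf h}\def\bb{\mathbf b}
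\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bE{\mathbf E}\def\bG{\mathbf G}
\def\bQ{\mathbf Q}\def\bS{\mathbf S}\def\bY{\mathbf Y}\def\bZ{\mathbf Z}
\def\bPhi{\boldsymbol\Phi}\def\bz{\boldsymbol\zeta}\def\bSig{\boldsymbol\Sigma}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title[Internal modes of arbitrary frequency]{Internal mode-induced growth at every frequency\\ in $3$d quadratic Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quadratic Klein-Gordon equation in $3$d with a potential and an internal mode of frequency $\lambda$. For $1/2<\lambda<1$, L\'eger and Pusateri described the radiation in $L^\infty_\xi$ up to a bounded time-dependent correction and a remainder with a small, unspecified decay rate. Under the Fermi Golden Rule, and for resonance-dominated data, we prove damping, scattering and $L^\infty_\xi$ asymptotics for every $0<\lambda<1$, including the thresholds where $1/\lambda$ is an integer. The remainder decays like the internal mode itself. We identify the correction and show that it does not converge. For $\lambda\le 1/2$ the profile develops a plateau of explicit height on a thin shell.

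The proof applies the flat normal form to the radiation, and compares the solution with an outgoing periodic profile built at the nonlinear frequency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
We study small real solutions on $\R_t\times\R^3_x$ of
\begin{equation}\label{KG}
\partial_t^2u+L^2u=u^2,\qquad L^2:=-\Delta+V+1,\qquad (u,\partial_tu)(0)=(u_0,u_1).
\end{equation}
For $V=0$ they scatter, by the work of Klainerman \cite{Kl} and Shatah \cite{Sh}. If instead
\begin{equation}\label{im}
L^2\phi=\lambda^2\phi,\qquad 0<\lambda<1,\qquad \|\phi\|_{L^2}=1,
\end{equation}
the linear flow has localized periodic solutions, called internal modes. The nonlinearity generates harmonics $m\lambda$, and those lying in the continuous spectrum $[1,\infty)$ of $L$ carry energy away. This mechanism was identified by Sigal \cite{Sigal}. Soffer and Weinstein \cite{SW} made it quantitative for the nonlinearity $u^3$ and $3\lambda>1$.

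For nonlinearities that are at least cubic, smaller frequencies were treated by Bambusi-Cuccagna \cite{BC}, who proved scattering, and by Lei-Liu-Yang \cite{LLY,LLY2}, who obtained sharp rates. The case of a harmonic at the edge of the continuous spectrum is excluded there, and is stated as open in \cite{LLY}. See \cite{Fan,CDKP} for recent results in dimensions two and one. For \eqref{KG}, the best results we know are those of L\'eger and Pusateri \cite{LP,LPnote}, which require $\lambda>1/2$.

\subsection{The main results of \cite{LP,LPnote}}\label{secLP}
{\it Set-up and assumptions.}
Throughout, $V$ is a real Schwartz function, zero is neither an eigenvalue nor a resonance of $-\Delta+V$, and \eqref{im} is the only eigenvalue of $L^2$. We write $(f,g)=\int fg\,dx$, $P_df=(f,\phi)\phi$ and $P_c=1-P_d$.

\smallskip
{\it Distorted Fourier transform.}
Let $\psi(x,\xi)$ be the generalized eigenfunctions of $-\Delta+V$, and set $\wt f(\xi)=(2\pi)^{-3/2}\int\overline{\psi(x,\xi)}f(x)\,dx$. This transform annihilates $\phi$ and turns $L$ into multiplication by $\jxi$. For $V=0$ it is the usual transform $\wh f$.

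\smallskip
{\it Continuous-Discrete decomposition.} Let
\[
a:=(u,\phi),\qquad A:=\frac{e^{-i\lambda t}}{2i\lambda}(\dot a+i\lambda a),\qquad f:=e^{-itL}(\partial_t+iL)P_cu .
\]

\smallskip
{\it Damping and growth.}
Suppose that $\lambda>1/2$, that the Fermi Golden Rule holds, and that the data have size $\e$ in a weighted Sobolev space. In \cite{LP} it is shown that $|A(t)|\approx\e(1+\e^2t)^{-1/2}$ and that $f$ converges in a high Sobolev norm. The main result of \cite{LPnote} is that, for some small $\delta>0$,
\begin{equation}\label{old}
\wt f(t,\xi)=\wt{\phi^2}(\xi)\int_0^te^{-is\jxi}z_*(s)^2\,ds+F_\infty(t,\xi)+O_{L^\infty_\xi}(\e^\delta\jt^{-\delta}),
\qquad \|F_\infty\|_{L^\infty_{t,\xi}}\lesssim\e^\delta ,
\end{equation}
with $z_*$ of the explicit form \eqref{zstar} below. In particular $\wt f$ becomes of order one near $\jxi=2\lambda$.

\subsection{New result: Asymptotics in $L^\infty_\xi$ for all $0<\lambda<1$}
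Define integers $N,n\ge2$ by
\[
(N-1)\lambda\le1<N\lambda,\qquad (n-1)\lambda<1\le n\lambda .
\]
Thus $n=N$, except in the \emph{threshold case} $n\lambda=1$, where $n=N-1$. Set $\phi_1=\phi$ and
\[
G_m:=\sum_{j=1}^{m-1}\phi_j\phi_{m-j}\quad(2\le m\le N+1),\qquad
\phi_m:=\big(L^2-(m\lambda-i0)^2\big)^{-1}G_m\quad(2\le m\le N).
\]
The function $\phi_m$ is Schwartz for $m<n$, so $G_m$ is Schwartz for $m<2n$, and in particular for $m=N$. We assume the Fermi Golden Rule
\begin{equation}\label{FGR}
\gamma:=\frac{\pi}{4\lambda^2}\int_{\R^3}|\wt{G_N}(\xi)|^2\,\delta(\jxi-N\lambda)\,d\xi>0 .
\end{equation}
For $N=2$ this is the assumption of \cite{LP,LPnote}. At amplitude $r$ the mode will oscillate with frequency $\lambda-\beta r^2+O(r^3)$, where
\[
\beta:=\lambda^{-1}\Re\big(\phi^2,\,2L^{-2}\phi^2+\phi_2\big).
\]
No assumption on $\beta$ is needed. We use its sign only for $\lambda\le1/2$, and then
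\begin{equation}\label{twist}
\lambda\beta=\frac{5}{3\lambda^2}(\phi^2,\phi)^2+\int_{\R^3}\Big(\frac2{\jxi^2}+\frac1{\jxi^2-4\lambda^2}\Big)|\wt{\phi^2}|^2\,d\xi>0 .
\end{equation}
Finally, let $w=w^+=(\partial_t+i\jnab)u$ and $w^-=\overline w$. The boundary term of the \emph{flat} normal form is
\begin{equation}\label{defN}
\cN(t,\xi):=\frac{e^{-it\jxi}}{4i(2\pi)^{3/2}}\sum_{\iota,\iota'=\pm}\int_{\R^3}
\frac{\iota\iota'\,\wh{w^\iota}(t,\eta)\,\wh{w^{\iota'}}(t,\xi-\eta)}{\jeta\langle\xi-\eta\rangle\big(\jxi-\iota\jeta-\iota'\langle\xi-\eta\rangle\big)}\,d\eta .
\end{equation}

\begin{theorem}\label{main}
Let $0<\lambda<1$, let $V$ be as in \S\ref{secLP}, and assume \eqref{FGR}. Fix $C_0>0$ and an integer $M$ that is large enough in terms of $N$. Suppose that $\e:=|A(0)|>0$ is sufficiently small and
\begin{equation}\label{data}
\|(\jnab u_0,u_1)\|_{W^{3,1}}+\|(\jnab u_0,u_1)\|_{H^M}\le C_0\e .
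\end{equation}
Then the solution of \eqref{KG} is global, and the following hold for $t\ge0$, with
\[
\rho(t):=\e\big(1+(2N-2)\gamma\e^{2N-2}t\big)^{-\frac1{2N-2}} .
\]
\begin{itemize}
\item[(i)] $|A(t)|=\rho(t)+O(\rho(t)^2)$, and $\|w(t)-e^{it\jnab}w_\infty\|_{H^M}\to0$ as $t\to\infty$ for some $w_\infty\in H^M$.

\item[(ii)] There is a fixed function $z(t)=e^{i\lambda t}A(t)+O(\rho(t)^2)$ of $(a(t),\dot a(t))$, and a time-independent $F_\infty$ with $\|F_\infty\|_{L^\infty}\lesssim\e$, such that
\begin{equation}\label{asy}
\wt f(t,\xi)=\wt{G_N}(\xi)\int_0^te^{-is\jxi}z(s)^N\,ds+F_\infty(\xi)+\cN(t,\xi)+\cT(t,\xi)+O_{L^\infty_\xi}(\rho(t)).
\end{equation}
Here $\cT=0$ if $\lambda\ne1/2$, while for $\lambda=1/2$
\[
\cT(t,\xi)=i\,\wt{\phi^2}(\xi)\Big[\frac{e^{-is\jxi}z(s)^2}{\jxi-1+2\beta|z(s)|^2}\Big]_{s=0}^{s=t}.
\]

\item[(iii)] $\|\cN(t)\|_{L^\infty}\lesssim\e^2$, and $\cN(t,\xi)-ie^{-it}\cQ(t\xi)\to0$ uniformly in $\xi$ as $t\to\infty$, where
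\[
\cQ(y):=\frac1{2(2\pi)^{3/2}}\int_{\R^3}e^{iy\cdot\eta/\jeta}\,\frac{|\wh{w_\infty}(\eta)|^2}{\jeta^2}\,d\eta,\qquad \cQ(0)\approx\e^2 .
\]

\item[(iv)] If $\lambda>1/2$, then $z=z_*+O(\rho^2)$ and \eqref{asy} also holds with $z_*$ in place of $z$, where
\begin{equation}\label{zstar}
z_*(t)=\rho(t)\exp\Big(i\lambda t-\frac{i\beta}{2\gamma}\log(1+2\gamma\e^2t)+i\Psi\Big),\qquad\Psi=\arg A(0)+O(\e).
\end{equation}

\item[(v)] If $\lambda\le1/2$, then $\|\wt f(t)\|_{L^\infty}\approx1$ for all $t\ge\e^{-N}$. Let $d=(N\lambda-\jxi)/(N\beta)$. Whenever $|d-\rho(s)^2|\ge\e^{1/2}\rho(s)^2$ for both $s=0$ and $s=t$,
\begin{equation}\label{plateau}
|\wt f(t,\xi)-\cT(t,\xi)|=\sqrt{\frac{\pi}{N\beta\gamma}}\;|\wt{G_N}(\xi)|\;\mathbf 1_{\{\rho(t)^2<d<\e^2\}}+O(\e^{1/20}).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For $\lambda>1/2$ the theorem improves \eqref{old}. The size $\e^\delta$ becomes $\e$, the remainder becomes $\e(1+\e^2t)^{-1/2}$, and no weighted norm of the data is used. By (iii), the time dependence of $F_\infty$ in \eqref{old} cannot be removed, but asymptotically it lives on $|\xi|\lesssim1/t$. The rate $\rho(t)$ is optimal under a non-degeneracy condition on the next harmonic, see Remark \ref{sharp}.
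\end{remark}

\begin{remark}
For $\lambda\le1/2$ even (i) appears to be new. At a threshold, \eqref{twist} keeps the $n$-th harmonic just below the continuous spectrum, so the damping comes from the next one. The trapping of a harmonic by the frequency shift is known numerically, see \cite{RS}.
\end{remark}

\begin{remark}
We keep two hypotheses from earlier work: \eqref{FGR}, and the requirement in \eqref{data} that $|A(0)|$ be comparable to the size of the data. The latter is the ``resonance-dominated'' condition of \cite{TY,LLY,CDKP}, and it is implicit in the two-sided decay bound of \cite{LP,LPnote}. We make no claim when either one fails.
\end{remark}

\subsection{Outline of the proof}
As in \cite{LP}, we split the radiation into a part driven by the mode and a good part. We do not use the nonlinear spectral distribution. Instead we apply the flat normal form of Shatah \cite{Sh}. The errors it creates are localized or cubic, and the cubic ones are controlled by an $L^3_x$ bound. A comparison of the flat and perturbed flows also appears, in $2$d, in \cite{LPPSS}. The mode is described by a variant of the refined profiles of Cuccagna and Maeda \cite{CM}. Ours includes the outgoing harmonics and uses resolvents at the nonlinear frequency, which is what allows thresholds. Part (i) is proved in Section \ref{secboot}, parts (ii), (iv), (v) in Section \ref{secasy}, and part (iii) in Section \ref{seccorr}.

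\section{Preliminaries}

\subsection{Notation}
For times we let $\jt=1+t$. Bold letters denote pairs $\by=(y,y_*)$, and $\bu=(u,\partial_tu)$. Let $\cA\by=(y_*,-L^2y)$, and let $\cA_0$ be the same operator for $V=0$. For a weight $\mu$, put
\[
\|\by\|_{k,p,\mu}:=\sum_{|\alpha|\le k+1}\|\mu\,\partial^\alpha y\|_{L^p}+\sum_{|\alpha|\le k}\|\mu\,\partial^\alpha y_*\|_{L^p}.
\]
We omit $\mu$ if $\mu=1$, and write $\pm$ for $\mu=\jx^{\pm4}$. Space-time norms are written $L^q(k,p,\mu)$. We often use
\[
n+1\ge N,\qquad 2n\ge N+1,\qquad 3n\ge2N .
\]
Errors will be measured by
\[
\s(t):=\e\jt^{-3/2}+\min\big(\e^2\jt^{-1/2},\jt^{-3/2}\big)+\rho(t)^{2N-1}.
\]
Since $\dot\rho=-\gamma\rho^{2N-1}$ and $\rho\approx\min(\e,t^{-1/(2N-2)})$, we have, for $c>0$,
\begin{equation}\label{s1}
\int_t^\infty\rho^{2N-2+c}=\frac{\rho(t)^c}{c\gamma},\qquad
\jt\s+\int_t^\infty\s\lesssim\rho,\qquad
\rho^N+\s\lesssim(\e\s)^{1/2}\lesssim\rho .
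\end{equation}
The functions $\s,\rho$ decrease, while $\jt^{3/2}\s$ and $\jt\rho^N$ increase. Splitting $[0,t]$ at $t/2$ therefore gives
\begin{equation}\label{s2}
\jt^{-3/2}*\s\lesssim\s,\qquad \jt^{-3/2}*\rho^N\lesssim\rho^N,\qquad \jt^{-1/2}*\s\lesssim\e\jt^{-1/2}\le\e^{2/3}\s^{1/3}.
\end{equation}
Summing \eqref{s1} over intervals on which $\rho$ halves gives
\begin{equation}\label{s3}
\int_0^t\rho^{-1}\s\lesssim1+\log\frac{\e}{\rho(t)},\qquad \int_0^t\rho^{-c}\s\lesssim\rho(t)^{1-c}\quad(c>1).
\end{equation}

\subsection{Linear estimates}
We use three known facts, which hold under our assumptions on $V$.
\begin{itemize}
\item The wave operators of $-\Delta+V$ and their adjoints are bounded on $W^{k,p}$ for $k\ge0$ and $1\le p\le\infty$ \cite{Y}. By real interpolation they are bounded on Besov spaces of positive order.
\item $\|e^{t\cA}P_c\by\|_{0,2,-}\lesssim(1+|t|)^{-3/2}\|\by\|_{0,2,+}$ \cite{KK}. This includes $V=0$.
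\item Let $R_0(k)$ have kernel $e^{ik|x-y|}/(4\pi|x-y|)$. For $\Im k\ge0$ and $k^2\neq\lambda^2-1$, the operator $1+VR_0(k)$ is invertible on $\jx^{-2}L^2$. The resolvent of $-\Delta+V$, including its boundary values, is $R_0(k)(1+VR_0(k))^{-1}$ \cite{Ag,JK}.
\end{itemize}

\begin{lemma}\label{lemlin}
For $k\ge0$ and $t\ge 0$,
\begin{equation}\label{disp}
\|e^{t\cA}P_c\by\|_{k,\infty}\lesssim\jt^{-3/2}\|\by\|_{k+4,1},\qquad
\|e^{t\cA}P_c\by\|_{k,3}\lesssim\jt^{-1/2}\|\by\|_{k+2,3/2},
\end{equation}
and \eqref{data} implies $\|e^{t\cA}P_c\bu(0)\|_{0,\infty}\lesssim\e\jt^{-3/2}$. If $\by=P_c\by$ solves $(\partial_t-\cA)\by=P_c(\bp+\bp')$, then
\begin{equation}\label{kato}
\|\by\|_{L^\infty(k,2)}+\|\by\|_{L^2(k,2,-)}\lesssim\|\by(0)\|_{k,2}+\|\bp\|_{L^1(k,2)}+\|\bp'\|_{L^2(k,2,+)} .
\end{equation}
\end{lemma}

\begin{proof}
At frequency $\jxi\approx2^j$, the flat group maps $L^1$ to $L^\infty$ with norm $\lesssim\min(2^{3j},2^{5j/2}t^{-3/2})$. Interpolation with $L^2$ and the wave operators give \eqref{disp}. The bound for the data follows in the same way from $\bu(0)\in B^4_{1,\infty}\times B^3_{1,\infty}$ if $t\ge1$, and from Sobolev embedding if $t\le1$. The group is unitary in the energy norm, so for $k=0$ the estimate \eqref{kato} follows from the weighted decay by the $TT^*$ argument and the inequalities of Young and Minkowski. For $k>0$, commute with $\cA^k$.
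\end{proof}

For $\omega\in\R$, let $R(\omega)=(L^2-(\omega-i0)^2)^{-1}P_c$. It corresponds to $k=i\sqrt{1-\omega^2}$ if $|\omega|\le1$, and to $k=-\operatorname{sgn}(\omega)\sqrt{\omega^2-1}$ otherwise. The operator $VR_0(k)$ gains decay and regularity. Hence for $y\in\mathcal S$ we have $R(\omega)y=R_0(k)y_k$, where $y_k\in\mathcal S$ is smooth in $k$ along each half-axis, up to $k=0$. The pole at the eigenvalue is removed by $P_c$. From the explicit kernel, locally uniformly in $k$,
\begin{equation}\label{res}
|\partial_k^j\partial_x^\alpha R(\omega)y|\lesssim\jx^{j-1},\qquad\mbox{and $\omega\mapsto R(\omega)y\in\mathcal S$ is smooth for $|\omega|<1$.}
\end{equation}
For $\tau\ge0$, define
\[
\cK(\tau,\omega):=\int_0^\infty e^{-i\omega s}e^{(\tau+s)\cA}P_c\,ds,\qquad \cR(\omega):=\cK(0,\omega).
\]
Then $\partial_\tau\cK=i\omega\cK-e^{\tau\cA}P_c$, and $\cR(\omega)\by=(p,i\omega p-P_cy)$ with $p=R(\omega)(y_*+i\omega y)$. Part (a) of the next lemma is a version of the singular resolvent estimate of \cite{SW}.

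\begin{lemma}\label{lemK}
Let $\by$ range over a bounded set of Schwartz pairs, and let $j\in\{0,1\}$.

{\rm(a)} Locally uniformly in $\omega\ne\pm1$, we have $\|\partial_\omega^j\cK(\tau,\omega)\by\|_{0,\infty,-}\lesssim\jtau^{-3/2}$.

{\rm(b)} If $\omega^2=1-\kappa^2$ with $\kappa>0$ small, then
\[
|\partial_x^\alpha(\kappa\partial_\kappa)^j\cR(\omega)\by|\lesssim\jx^{-1}\langle\kappa x\rangle^{-4},\qquad
\|e^{\tau\cA}(\kappa\partial_\kappa)^j\cR(\omega)\by\|_{k,\infty}\lesssim\min\big(\jtau^{-1/2},\kappa^{-2}\jtau^{-3/2}\big).
\]
\end{lemma}

\begin{proof}
(a) If $|\omega|>1$, take $\chi\in C_c^\infty((1,\infty))$ equal to $1$ near $|\omega|$. Otherwise take $\chi=0$. Stone's formula, \eqref{res} and four integrations by parts give $\|e^{\tau\cA}\chi(L)\by\|_{0,\infty,-}\lesssim\jtau^{-4}$, which suffices for this piece. The other piece is $e^{\tau\cA}\partial_\omega^j\cR(\omega)(1-\chi(L))\by$. The multipliers $(1-\chi(\jxi))(\jxi^2-\omega^2)^{-1-j}$ have integrable flat kernels, so the wave operators and \eqref{disp} apply.

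(b) The first bound follows from the kernel of $R_0(i\kappa)$. It gives $W^{k,1}$ norms $O(\kappa^{-2})$, and hence the bound $\kappa^{-2}\jtau^{-3/2}$ by \eqref{disp}. Next, $e^{\tau\cA}\cR(\omega)=\cK(\tau,\omega)$, so \eqref{disp} gives $\|e^{\tau\cA}\cR(\omega)\bp\|_{k,\infty}\lesssim\jtau^{-1/2}\|\bp\|_{k+4,1}$. Since $\kappa\partial_\kappa\cR=i\omega^{-1}\kappa^2\cR^2$, we conclude by taking $\bp=\by$ and $\bp=\kappa^2\cR\by$.
\end{proof}

\subsection{The periodic profile}
A \emph{symbol} is a finite real sum $X=\sum_mX_m(r,x)e^{im\theta}$, smooth on $0\le r\le r_0$, whose $x$-derivatives are bounded and whose other derivatives grow at most polynomially in $x$. It is \emph{localized} if all its derivatives decay rapidly in $x$. We write $X=O(r^d)$ if every $x$-derivative is $O(r^d)$ uniformly in $x$. If such an $X$ is localized, then so is $r^{-d}X$, by Taylor's formula. We write $X_{<n}$ and $X_{\ge n}$ for the sums over $|m|<n$ and $|m|\ge n$, and $\langle\cdot\rangle_\theta$ for the mean in $\theta$.

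\begin{lemma}\label{lemprof}
There are smooth real functions $\Omega(r)=\lambda-\beta r^2+O(r^3)$ and $\nu(r)$, and localized symbols $F$ and $\Phi=2r\cos\theta\,\phi+O(r^2)$, with the following properties. If
\[
Y:=\sum_{|m|\ge n}R(m\Omega)F_m\,e^{im\theta},\qquad U:=\Phi+Y,\qquad \Box:=\Omega^2\partial_\theta^2+L^2,
\]
then $Y$ is a symbol, $(\Phi_{\pm1},\phi)=r$, and
\begin{equation}\label{prof}
\Box U=F+\nu\sin\theta\,\phi,\qquad F=U^2-P_c(Y^2)+O(r^{4N}).
\end{equation}
Moreover $F_m=O(r^{|m|})$, and $F_m=r^mG_m+O(r^{m+1})$ for $2\le m\le\min(N+1,2n-1)$.
\end{lemma}

\begin{proof}
Call a localized symbol $F$ admissible if $F_m=O(r^{|m|})$ for all $m$ and
\[
F_0=2r^2\phi^2+O(r^3),\qquad F_1=2r^3\phi\,(2L^{-2}\phi^2+\phi_2)+O(r^4),\qquad F_2=r^2\phi^2+O(r^3).
\]
Given such an $F$, set $\Omega^2=\lambda^2-r^{-1}\Re(F_1,\phi)$ and $\nu=2\Im(F_1,\phi)$, and define $U$ by
\[
P_cU_m=R(m\Omega)F_m,\qquad (U_{\pm1},\phi)=r,\qquad (U_m,\phi)=\frac{(F_m,\phi)}{\lambda^2-m^2\Omega^2}\quad(m\ne\pm1).
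\]
Then $\Omega$ has the stated expansion, and the first identity in \eqref{prof} holds. For small $r_0$, the frequency $m\Omega$ stays away from $\pm1$ unless $|m|\lambda=1$. In the threshold case, \eqref{twist} shows that $n\Omega<1$ for $r>0$, and that
\begin{equation}\label{kappa}
\kappa(r):=\sqrt{1-n^2\Omega^2}=nr\sqrt{2\lambda\beta+O(r)}
\end{equation}
is smooth. So by \eqref{res}, $U$ is a symbol and $\Phi=U-Y$ is localized. Therefore
\[
F^{\rm new}:=U^2-P_c(Y^2)=\Phi^2+2\Phi Y+P_d(Y^2)
\]
is localized. It is admissible, because $U_m=O(r^{|m|})$, $U_1=r\phi+O(r^3)$, $U_0=2r^2L^{-2}\phi^2+O(r^3)$, $U_2=r^2\phi_2+O(r^3)$ and $Y^2=O(r^4)$.

Suppose that two admissible symbols differ by $O(r^d)$, which is always true for $d=3$. The corresponding $\Omega$ differ by $O(r^{d-1})$ and the $\kappa$ by $O(r^{d-2})$. Since $F=O(r^2)$, the $U$ differ by $O(r^d)$, by \eqref{res} with $j\le1$. So the $F^{\rm new}$ differ by $O(r^{d+1})$, and finitely many iterations give \eqref{prof}. The last claim follows by induction on $m$, since $Y^2=O(r^{2n})$.
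\end{proof}

For a localized symbol $\mathbf X$ we set $\cR\mathbf X=\sum\cR(m\Omega)\mathbf X_me^{im\theta}$, which is a symbol of the same order. Let
\[
\bPhi=(\Phi,\Omega\partial_\theta\Phi),\qquad \bS^0=P_c(0,F_{\ge n}),\qquad \bY=(Y,\Omega\partial_\theta Y)=\cR\bS^0 .
\]
The conserved energy is $\cH(\by)=\int\frac12y_*^2+\frac12yL^2y-\frac13y^3$. The difference $\cH(\bPhi+\by)-\cH(\by)$ equals
\begin{equation}\label{defI}
I[\by]:=\cH(\bPhi)+(L^2\Phi-\Phi^2,y)+(\Omega\partial_\theta\Phi,y_*)-(\Phi,y^2),
\end{equation}
and this expression makes sense for all bounded $\by$.

\begin{lemma}\label{lemflux}
We have $\nu=O(r^{2N-1})$ and
\begin{equation}\label{flux}
\big\langle(\Omega\partial_\theta Y,F_{\ge n})\big\rangle_\theta=4\lambda^2\gamma r^{2N}+O(r^{2N+1}).
\end{equation}
Moreover $I[\bY]=I_0(r)+O(r^{2n})$, where $I_0:=\langle I[\bY]\rangle_\theta=2\lambda^2r^2+O(r^3)$ is smooth.
\end{lemma}

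\begin{proof}
The left-hand side of \eqref{flux} equals
\[
-2\sum_{m\ge n}m\Omega\,\Im\big(R(m\Omega)F_m,\overline{F_m}\big)=\pi\sum_{m\ge N}\int|\wt{F_m}|^2\,\delta(\jxi-m\Omega)\,d\xi .
\]
In the threshold case the term $m=n$ vanishes because $n\Omega<1$. This gives \eqref{flux}. Differentiating \eqref{defI} and using \eqref{prof},
\begin{align*}
\partial_\theta I[\bY]&=(\partial_\theta\Phi,\Box U-U^2)+(\partial_\theta Y,\Box\Phi-\Phi^2-2\Phi Y)\\
&=\nu\sin\theta\,(\partial_\theta\Phi,\phi)-(\partial_\theta P_c\Phi,Y^2)-(\partial_\theta Y,F_{\ge n})+O(r^{4N}).
\end{align*}
The means of the three terms are $-r\nu$, $O(r^{2n+2})$ and $O(r^{2N})$. Hence $\nu=O(r^{2N-1})$, and then $\partial_\theta I[\bY]=O(r^{2n})$.
\end{proof}

\section{Bilinear estimates}

We identify a real pair $\by$ with $\mathsf y^+=y_*+i\jnab y$, and put $\mathsf y^-=\overline{\mathsf y^+}$. Let $\bB(\by,\bp)$ be the real pair identified with $\sum_{\iota,\iota'}T_{\iota\iota'}(\mathsf y^\iota,\mathsf p^{\iota'})$, where $T_{\iota\iota'}$ is the flat bilinear multiplier with symbol
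\[
\mathfrak m(\eta,\eta')=\frac{\iota\iota'}{4i\jeta\langle\eta'\rangle D},\qquad D=\langle\eta+\eta'\rangle-\iota\jeta-\iota'\langle\eta'\rangle .
\]
This is Shatah's normal form. It is symmetric, and since $y=(\mathsf y^+-\mathsf y^-)/(2i\jnab)$ it satisfies
\begin{equation}\label{NF}
2\bB(\cA_0\by,\by)-\cA_0\bB(\by,\by)=(0,y^2).
\end{equation}
We say that a weight $\mu>0$ has exponent $c$ if $\mu(x)\lesssim\mu(x')\langle x-x'\rangle^c$.

\begin{lemma}\label{lembil}
For each $c$ there is an integer $l\ge4$ with the following property. Let $\mu=\mu_1\mu_2=\mu_3\mu_4$, where the $\mu_i$ have exponent $c$. Let $1/p=1/p_1+1/p_2=1/p_3+1/p_4$, with all exponents in $[1,\infty]$. Then for every $k\ge0$,
\[
\|\bB(\by,\bp)\|_{k,p,\mu}+\|(0,yp)\|_{k,p,\mu}\lesssim\|\by\|_{k,p_1,\mu_1}\|\bp\|_{l,p_2,\mu_2}+\|\by\|_{l,p_3,\mu_3}\|\bp\|_{k,p_4,\mu_4}.
\]
\end{lemma}

\begin{proof}
Localize to flat frequencies $\jeta\approx2^j$ and $\langle\eta'\rangle\approx2^{j'}$. By symmetry we may take $j\ge j'\ge0$. The inequality $\langle\xi_1\rangle+\langle\xi_2\rangle-\langle\xi_1+\xi_2\rangle\ge\langle\xi_2\rangle-|\xi_2|\ge1/(2\langle\xi_2\rangle)$ gives $|D|\gtrsim2^{-j'}$. We claim that
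\[
|\partial_\eta^\alpha\partial_{\eta'}^{\alpha'}\mathfrak m|\lesssim2^{-j(1+|\alpha|)}\,2^{C_{\alpha,\alpha'}j'}.
\]
If $j\le j'+5$, this holds because the derivatives of $D$ are bounded. If $j>j'+5$ and $\iota=-$, then $D\approx2^j$ and $\partial_\eta^\alpha\partial_{\eta'}^{\alpha'}D=O(2^{j-j|\alpha|})$. If $j>j'+5$ and $\iota=+$, then $\partial_\eta^\alpha\partial_{\eta'}^{\alpha'}D=O(2^{j'-j|\alpha|})$ by the mean value theorem. This proves the claim.

It follows that the kernel $K(x,x')$ of the localized multiplier satisfies $\iint|K|\jx^c\langle x'\rangle^c\lesssim2^{-j}2^{Cj'}$, with $C=C(c)$. The output has frequency $\lesssim2^j$. By the inequalities of Minkowski and H\"older, its $(k,p,\mu)$ norm is
\[
\lesssim(1+j)\,2^{-j}\,2^{(C-l)j'}\|\by\|_{k,p_1,\mu_1}\|\bp\|_{l,p_2,\mu_2},
\]
where $1+j$ counts the dyadic output frequencies. This is summable if $l>C$. The product $yp$ has symbol $-\iota\iota'/(4\jeta\langle\eta'\rangle)$, which obeys the same bounds.
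\end{proof}

In particular $\bB$ maps two symbols to a symbol, which is localized if one of them is. From now on $l$ is the integer for $c=8$, and we assume $M\ge2+(4N-2)(l+2)$.

\section{Decay of the internal mode and of the radiation}\label{secboot}

\subsection{Decomposition}
Define $z=re^{i\theta}$ and $\bv$ by
\[
\bu=\bPhi(r,\theta)+\bv,\qquad P_d\bv=0 .
\]
The second condition reads $e^{i\lambda t}A=z+O(|z|^2)$, where the error is a $C^1$ function of $z$ with gradient $O(|z|)$. So it determines $z$. From now on symbols are evaluated at $(r(t),\theta(t))$. Their time derivative is $\Omega\partial_\theta+\dd$, where
\[
\dd:=\dot r\,\partial_r+(\dot\theta-\Omega)\partial_\theta,\qquad\mbox{and we set}\quad\delta:=|\dot r|/r+|\dot\theta-\Omega| .
\]
By \eqref{prof}, the two projections of \eqref{KG} are
\begin{align}
\label{mod}&\dd P_d\bPhi=\big(0,\,(u^2-F,\phi)-\nu\sin\theta\big)\,\phi,\\
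\label{veq}&(\partial_t-\cA)\bv=P_c(0,v^2)+\bS,\qquad \bS:=\bS[\bv]-\dd P_c\bPhi,\qquad\bS[\by]:=P_c(0,\Phi^2+2\Phi y-F_{<n}).
\end{align}
Let $\bb=\bB(\bv,\bv)$. From \eqref{NF} and \eqref{veq},
\[
(0,v^2)=(\partial_t-\cA)\bb+\bQ[\bv,\bS]+\bC,\qquad \bC:=-2\bB\big(\bv,(0,v^2)\big).
\]
Here, with $B$ the first component of $\bB$, the localized terms are
\[
\bQ[\by,\bp]:=-\big(0,VB(\by,\by)\big)-2\bB\big(\by,\bSig[\by,\bp]\big),\qquad \bSig[\by,\bp]:=\bp-\big(0,Vy+P_d(y^2)\big).
\]

We now improve $\bY$ by one iteration. Let
\[
\bG[\by]:=\bS[\by]+P_c\bQ\big[\by,\bS[\by]\big],\qquad \bY^\sharp:=\cR\bG[\bY]+P_c\bB(\bY,\bY),\qquad \bG:=\bG[\bY^\sharp].
\]
We have $\bS[\bY]=\bS^0+O(r^{4N})$. The harmonics $\pm n$ of $\bY$ and $\bS^0$ are $O(r^n)$, and all others are $O(r^{n+1})$. Since $\bQ$ and $\bB$ are at least quadratic,
\begin{equation}\label{sharp1}
\bY^\sharp-\bY=O(r^{2n}),\qquad(\bY^\sharp-\bY)_{\pm n}=O(r^{2n+1}),\qquad \bG=\bS^0+O(r^{2n}).
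\end{equation}
Replacing $\bY$ by $\bY^\sharp$ in the definition of $\bY^\sharp$ produces terms containing $\bY^\sharp-\bY$ and a further factor $O(r)$. Hence
\begin{equation}\label{sharp2}
\cR\bG+P_c\bB(\bY^\sharp,\bY^\sharp)=\bY^\sharp+O(r^{2n+1}).
\end{equation}
The driven part $\bg$ and the good part $\bh$ are defined by
\begin{equation}\label{dec}
\bv=\bg+\bh+P_c\bb,\qquad \bg(t):=\int_0^te^{(t-s)\cA}\bG\,ds .
\end{equation}
Then
\begin{equation}\label{heq}
(\partial_t-\cA)\bh=\bE+P_c\bC,\qquad \bE:=\bS+P_c\bQ[\bv,\bS]-\bG .
\end{equation}
Finally, let $\bz:=\bv-\bY^\sharp$. In the threshold case let $\bZ$ be the sum of the harmonics $\pm n$ of $\cR\bG$, and otherwise let $\bZ=0$. In both cases $\cR\bG-\bZ=O(r^N)$.

\subsection{The bootstrap}

\begin{proposition}\label{boot}
Let $K$ be large, and let $\e$ be small in terms of $K$. Suppose that on $[0,t_*]$ we have $\rho/2\le r\le2\rho$ and
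\begin{equation}\label{B}
\begin{gathered}
\|\bv\|_{L^\infty(M,2)}+\|\bz\|_{L^2(M,2,-)}\le K\e,\qquad \|\bv\|_{l,3}\le K\e^{1/4}\s^{1/3},\\
\|\bv-\bZ\|_{l+2,\infty}\le K(\e\s)^{1/2},\qquad\|\bz\|_{0,\infty,-}\le K\s .
\end{gathered}
\end{equation}
Then \eqref{B} holds with $K/2$ in place of $K$, and $r=\rho+O_K(\rho^2)$.
\end{proposition}

\begin{proof}
Constants depend on $K$ only where this is indicated. From \eqref{B} and \eqref{s1},
\begin{equation}\label{c1}
\|\bv\|_{l+2,\infty}+\|\bz\|_{l+2,\infty}\lesssim_K\rho^n+(\e\s)^{1/2}\lesssim\min(\rho,\s^{1/3}).
\end{equation}
Also $\|\bz\|_{M-2,\infty}\lesssim_K\e$. Let $\vartheta=(l+2)/(M-2)\le1/(4N-2)$. Interpolating on unit balls and using $\s\ge\rho^{2N-1}$, we get
\begin{equation}\label{c2}
\|\bz\|_{l+2,\infty,-}\lesssim_K\s^{1-\vartheta}\le\rho^{-1/2}\s .
\end{equation}

\smallskip\noindent
{\bf Step 1: The modulation equations.}
Insert $u=\Phi+Y^\sharp+\zeta$ in \eqref{mod}. By \eqref{prof}, \eqref{sharp1} and Lemma \ref{lemflux}, the right-hand side is a symbol of size $O(r^{2N-1})$, plus $O_K(\rho\s)$. If $n=N$, the leading term of this symbol is $-\nu\sin\theta$. On the left-hand side, the vector $(\dot r,r(\dot\theta-\Omega))$ is multiplied by the invertible matrix
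\[
2\begin{pmatrix}\cos\theta&-\sin\theta\\-\lambda\sin\theta&-\lambda\cos\theta\end{pmatrix}+O(r).
\]
So there are fixed trigonometric polynomials $\chi_1,\chi_2$ such that
\begin{equation}\label{ode}
\dot r/r=r^{2N-2}\chi_1(\theta)+O_K(\s),\qquad\dot\theta-\Omega=r^{2N-2}\chi_2(\theta)+O_K(\s).
\end{equation}
If $n=N$, then $\chi_2$ is a multiple of $\sin2\theta$. For small $\e$ we obtain, with a constant independent of $K$,
\begin{equation}\label{delta}
\rho\,\delta\lesssim\s .
\end{equation}

\smallskip\noindent
{\bf Step 2: Bounding $\bg$.}
We show that, for every $k$,
\begin{equation}\label{g}
\begin{gathered}
\|\bg\|_{L^\infty(k,2)}+\|\bg-\bZ\|_{L^2(k,2,-)}\lesssim\e,\qquad\|\bg\|_{k,3}\lesssim\e^{1/4}\s^{1/3},\\
\|\bg-\bZ\|_{k,\infty}\lesssim\rho^N+\s,\qquad\|\bg-\cR\bG\|_{0,\infty,-}\lesssim\s .
\end{gathered}
\end{equation}
We treat the harmonics of $\bG$ separately.

\smallskip
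{\it Case 1: $|m|\lambda\ne1$.} Here $\bG_m=O(r^N)$ and there is no contribution to $\bZ$. The first bound follows from \eqref{kato} and $\|\rho^N\|_{L^2_t}\lesssim\e$. The third follows from \eqref{disp} and \eqref{s2}. For the fourth, let $\mathbf X(s)=\cK(t-s,m\Omega)\bG_me^{im\theta}$, with $r,\theta$ taken at time $s$. Then
\[
\frac{d}{ds}\mathbf X=e^{(t-s)\cA}\bG_me^{im\theta}+\dd\mathbf X .
\]
By Lemma \ref{lemK}(a), the $(0,\infty,-)$ norms of $\mathbf X(0)$ and $\dd\mathbf X$ are $O(\e^N\jt^{-3/2})$ and $O(\langle t-s\rangle^{-3/2}\rho^N\delta)$. We integrate in $s$ and use \eqref{delta} and \eqref{s2}.

For the $L^3$ bound, consider the part of the Duhamel integral over an interval $J\subset[0,t]$ at distance $d_J$ from $t$. By \eqref{kato} its $(k,2)$ norm is $\lesssim|J|^{1/2}\sup_J\rho^N$. By \eqref{disp} its $(k,\infty)$ norm is $\lesssim|J|\langle d_J\rangle^{-3/2}\sup_J\rho^N$. So its $(k,3)$ norm is $\lesssim|J|^{2/3}\langle d_J\rangle^{-1/2}\sup_J\rho^N$. Decompose $[0,t/2]$ dyadically in $\langle s\rangle$ and $[t/2,t]$ dyadically in $\langle t-s\rangle$. With $T$ running over dyadic numbers in $[1,\jt]$, the total is
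\[
\lesssim\jt^{1/6}\rho(t)^N+\jt^{-1/2}\sum_TT^{2/3}\rho(T)^N\lesssim\s(t)^{1/3}\sum_T\big(T^{1/2}\rho(T)^{N+1}\big)^{1/3}\lesssim\e^{2/3}\s(t)^{1/3}.
\]
Here we used $T^{3/2}\rho(T)^{2N-1}\lesssim\jt^{3/2}\s(t)$. We also used that $T^{1/2}\rho(T)^{N+1}$ is of size $\e^2$ at $T\approx\e^{2-2N}$ and decays geometrically on both sides.

\smallskip
{\it Case 2: $m=\pm n$ and $n\lambda=1$.} These two harmonics contribute to $\bg$ exactly
\begin{equation}\label{gZ}
\bZ(t)-e^{t\cA}\bZ(0)-\int_0^te^{(t-s)\cA}\dd\bZ\,ds .
\end{equation}
By Lemma \ref{lemK}(b) and \eqref{kappa}, we have $|\partial_x^\alpha\bZ|\lesssim\rho^n\jx^{-1}\langle\rho x\rangle^{-4}$, and $\dd\bZ$ obeys the same bound times $\delta$. Hence, for $p\in\{3/2,2\}$,
\[
\|\bZ\|_{k,p}\lesssim\rho,\qquad\|\dd\bZ\|_{k,p}\lesssim\rho\delta\lesssim\s,\qquad\|\bZ\|_{k,3}^3\lesssim\rho^{3n}|\log\rho|\lesssim\e^{3/4}\s .
\]
The first two bounds in \eqref{g} now follow from \eqref{kato}, \eqref{disp} and \eqref{s2}. For the other two, it suffices to bound the last two terms of \eqref{gZ} by $\s$ in the $(k,\infty)$ norm. Put $\s_0=\min(\e^2\jt^{-1/2},\jt^{-3/2})$. Since $n\ge2$, Lemma \ref{lemK}(b) bounds them by
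\[
\s_0+\int_0^t\min\big(\rho(s)^2\langle t-s\rangle^{-1/2},\langle t-s\rangle^{-3/2}\big)\frac{\s(s)}{\rho(s)}\,ds\lesssim\s_0\Big(1+\log\frac\e{\rho(t)}\Big)+\s(t).
\]
Here we used \eqref{s3} on $[0,t/2]$, and the fact that the minimum has integral $O(\rho(t))$ over $[t/2,t]$. If $\rho(t)\ge\e/2$ we are done. Otherwise $\s_0\lesssim\rho^{3N-3}\le\rho^{2N}$, because $N\ge3$, and this absorbs the logarithm.

\smallskip\noindent
{\bf Step 3: Bounding $\bE$.}
Let $(k,p)$ be $(M,2)$ or $(l+2,\infty)$. We have
\[
\bS-\bS[\bY^\sharp]=P_c(0,2\Phi\zeta)-\dd P_c\bPhi,
\]
and the last term is $O(\rho^2\delta)=O(\rho\s)$ in $\mathcal S$. We apply Lemma \ref{lembil}, always placing symbols in $L^\infty$. Together with \eqref{c1} it gives
\begin{equation}\label{bdiff}
\|\bb-\bB(\bY^\sharp,\bY^\sharp)\|_{k,p,-}=\|\bB(\bz,2\bY^\sharp+\bz)\|_{k,p,-}\lesssim_K\rho\|\bz\|_{k,p,-}.
\end{equation}
Next, $\bSig^\sharp:=\bSig[\bY^\sharp,\bS[\bY^\sharp]]$ is a localized symbol of size $O(r^n)$. The difference $\bSig':=\bSig[\bv,\bS]-\bSig^\sharp$ satisfies
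\[
\|\bSig'\|_{k,p,\jx^8}\lesssim_K\|\bz\|_{k,p,-}+\rho\s,\qquad \|\bSig'\|_{l,\infty,\jx^8}\lesssim_K\rho .
\]
The remaining part of $\bE$ is $-2P_c\big[\bB(\bz,\bSig^\sharp)+\bB(\bY^\sharp,\bSig')+\bB(\bz,\bSig')\big]$, and Lemma \ref{lembil} applies to each term. Altogether $\|\bE\|_{k,p,+}\lesssim_K\rho\|\bz\|_{k,p,-}+\rho\s$. By \eqref{B} and \eqref{c2},
\begin{equation}\label{E}
\|\bE\|_{L^2(M,2,+)}\lesssim_K\e^2,\qquad\|\bE\|_{4,1}+\|\bE\|_{l+2,3/2}\lesssim\|\bE\|_{l+2,\infty,+}\lesssim_K\e^{1/2}\s .
\end{equation}

\smallskip\noindent
{\bf Step 4: Bounding $\bC$.}
By Lemma \ref{lembil}, \eqref{B} and \eqref{c1},
\begin{equation}\label{C1}
\|\bC\|_{4,1}+\|\bC\|_{l+2,3/2}\lesssim\|\bv\|_{l,3}^3+\|\bv\|_{l+2,\infty}\|\bv\|_{l,3}^2\lesssim_K\e^{1/2}\s .
\end{equation}
At top order we use the weight $\mu=\rho^n\jx^{-1}+(\e\s)^{1/2}$. It has exponent $1$ uniformly in $t$, and $\|\bv\|_{l,\infty,1/\mu}\lesssim_K1$. Two applications of Lemma \ref{lembil} give $\|\bC\|_{M,2}\lesssim_K\|\bv\|_{M,2,\mu^2}$. Since $\jx^{-2}\le\rho^{-1/2}\jx^{-4}+\rho^{1/2}$,
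\[
\|\bC\|_{M,2}\lesssim_K\rho^{2n-1/2}\big(\rho^n+\|\bz\|_{M,2,-}\big)+\e\big(\rho^{2n+1/2}+\e\s\big).
\]
By \eqref{s1} and the Cauchy-Schwarz inequality,
\begin{equation}\label{C2}
\|\bC\|_{L^1(M,2)}\lesssim_K\e^{3/2}.
\end{equation}

\smallskip\noindent
{\bf Step 5: Improving \eqref{B}.}
We have $\bh(0)=P_c(\bu-\bPhi-\bb)(0)$. The terms $P_c\bPhi(0)$ and $\bb(0)$ are $O(\e^2)$ in the norms $(M,2)$, $(4,1)$ and $(l+2,3/2)$. Also $\|\bu(0)\|_{l+2,3/2}\lesssim\e$, by interpolation in \eqref{data}. Apply Lemma \ref{lemlin} to \eqref{heq}, using \eqref{s2} and \eqref{E}--\eqref{C2}. For small $\e$,
\[
\|\bh\|_{L^\infty(M,2)}+\|\bh\|_{L^2(M,2,-)}\lesssim\e,\qquad\|\bh\|_{l,3}\lesssim\e^{2/3}\s^{1/3},\qquad\|\bh\|_{0,\infty}\lesssim\s .
\]
By interpolation, $\|\bh\|_{l+2,\infty}\lesssim(\e\s)^{1/2}$. Lemma \ref{lembil} and \eqref{c1} give
\[
\|\bb\|_{M,2}\lesssim_K\e\rho,\qquad\|\bb\|_{l,3}\lesssim_K\e^{5/4}\s^{1/3},\qquad\|\bb\|_{l+2,\infty}\lesssim_K\rho^{2n}+\e\s\lesssim\e(\e\s)^{1/2}.
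\]
With \eqref{dec} and \eqref{g}, this proves the three bounds on $\bv$ in \eqref{B} with a constant independent of $K$. By \eqref{sharp2},
\[
\bz=(\bg-\cR\bG)+\bh+P_c\big(\bb-\bB(\bY^\sharp,\bY^\sharp)\big)+O(r^{2N-1}).
\]
So the two bounds on $\bz$ also hold with such a constant, by \eqref{g}, \eqref{bdiff}, \eqref{c2} and $\cR\bG-\bZ=O(r^N)$.

\smallskip\noindent
{\bf Step 6: The amplitude.}
Let $I(t)=I[\bv]=\cH(\bu)-\cH(\bv)$. Since $P_d(\bv-\bY)=0$ and $P_c\Phi=O(r^2)$, \eqref{defI} and Lemma \ref{lemflux} give
\[
I=I_0(r)+O_K(\rho^{2n}+\rho^2\s).
\]
We have $\bS=\bS^0+O_K(\rho^{2n+1}+\rho\s)$ with rapid decay in $x$, and its first component $S$ is $O(\rho\s)$ in $\mathcal S$. So \eqref{veq} and the conservation of $\cH(\bu)$ give
\[
\dot I=-(v_*,S_*)-(L^2v-v^2,S)=-\Pi(r,\theta)+O_K(\rho^n\s+\rho\s^2),\qquad \Pi:=(Y^\sharp_*,F_{\ge n})=O(r^{2n}).
\]
By \eqref{sharp1}, $\bY^\sharp-\bY$ contributes $O(r^{3n+1})$ to the mean of $\Pi$. Thus $\langle\Pi\rangle_\theta=4\lambda^2\gamma r^{2N}+O(r^{2N+1})$, by \eqref{flux}. Let $\Pi^\flat=O(r^{2n})$ be the mean zero solution of $\Omega\partial_\theta\Pi^\flat=\Pi-\langle\Pi\rangle_\theta$. Then $\dd\Pi^\flat=O(\rho^{2n}\delta)=O(\rho^n\s)$. Define $r_1(t)>0$ by $I_0(r_1)=I+\Pi^\flat$. We obtain
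\begin{equation}\label{r1}
|r_1-r|\lesssim_K\rho^{2n-1}+\rho\s,\qquad
\dot r_1=-\gamma r_1^{2N-1}+O_K\big(\rho^{2N}+\rho^{n-1}\s+\s^2\big).
\end{equation}
The last error is $O_K(\rho\s)$, so $\frac d{dt}r_1^{2-2N}=(2N-2)\gamma+O_K(\rho^{2-2N}\s)$. Since $r_1(0)=\e+O_K(\e^2)$, \eqref{s3} yields $r_1^{2-2N}=\rho^{2-2N}+O_K(\rho^{3-2N})$. Hence $r_1$ and $r$ both equal $\rho+O_K(\rho^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For large $K$, the hypotheses of Proposition \ref{boot} hold strictly at $t_*=0$. By local well-posedness in $H^{M+1}\times H^M$ and continuity, they hold for all positive times. Global existence for negative times follows by time reversal. We fix $K$ from now on. Then $|A|=r+O(r^2)=\rho+O(\rho^2)$.

The pairs $\bPhi$, $\bZ$ and $\bb$ tend to zero in the $(M,2)$ norm. The pair $\bg-\bZ+\bh$ solves the linear equation with a source in $L^1(M,2)+L^2(M,2,+)$. By \eqref{kato}, $\bu$ is therefore asymptotic to a linear solution $\by(t)=e^{t\cA}P_c\by(0)$. This solves the flat equation with source $(0,-Vy)\in L^2(M,2,+)$, so \eqref{kato} for $V=0$ provides $w_\infty$.
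\end{proof}

\section{Asymptotic behavior of $\wt f$}\label{secasy}

\subsection{Oscillatory integrals}
For $N\ge3$, the powers $r^{N+1}$ are not integrable in time. We use instead the drift of the frequency $\varpi(t):=\Omega(r_1(t))$. Let $t_1=\e^{1/5-N}$.

\begin{lemma}\label{lemosc}
Let $N\ge3$ and $m\ge1$, and set $c=2m\beta\gamma$ and $q(s)=(m\varpi(s)-\omega)\rho(s)^{-N}$. Uniformly in $\omega\in\R$ and $t\ge t_1$,
\[
\Big|\int_0^te^{-is\omega}r^Ne^{im\theta}\,ds\Big|=\frac1c\,\Big|\int_{q(t_1)}^{q(t)}e^{iq^2/(2c)}\,dq\Big|+O(\e^{1/20}).
\]
For $t\le t_1$ the left-hand side is $O(\e^{1/5})$. In particular it is always $O(1)$.
\end{lemma}

\begin{proof}
The interval $[0,t_1]$ contributes $O(\e^Nt_1)=O(\e^{1/5})$. Let $s\ge t_1$. Since $N+1\le2N-2$, the function $s^{3/2}\rho^{N+1}$ increases, and it is $\gtrsim\e^{-1/5}$ at $t_1$. Hence $\s\lesssim\e^{1/5}\rho^{N+1}$. Put $\delta_1=\rho^{2N-2}+\s$. Then \eqref{r1}, \eqref{ode} and \eqref{s1} give
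\[
m\dot\varpi=c\rho^{2N}\big(1+O(\e^{1/5})\big),\qquad\frac{|\dot r|}r+|\dot\theta-\varpi|\lesssim\delta_1\lesssim\rho^{N+1},\qquad\int_{t_1}^\infty\delta_1^2\rho^{-N}\lesssim\int_0^\infty\rho\,\delta_1\lesssim\e .
\]
Write the integrand as $e^{i\varphi}\alpha$, where $\dot\varphi=m\varpi-\omega=\rho^Nq$. Then $|\alpha|=r^N$, $|\dot\alpha|\lesssim\delta_1|\alpha|$, and
\begin{equation}\label{qdot}
\dot q=c\rho^N\big(1+O(\e^{1/5})\big)+O(\delta_1|q|).
\end{equation}
Let $\Lambda=\e^{-1/20}$. Wherever $|q|\le\Lambda$ we have $\dot q=c\rho^N(1+O(\e^{1/5}))>0$. So $J=\{s\in[t_1,t]:|q|\le\Lambda\}$ is an interval, possibly empty, and its complement in $[t_1,t]$ consists of at most two intervals.

Let $J'$ be one of these, and put $X=\int_{J'}\rho^Nq^{-2}$. By the Cauchy-Schwarz inequality, $\int_{J'}\delta_1/|q|\lesssim(\e X)^{1/2}$. Dividing \eqref{qdot} by $q^2$ and integrating, we get $X\lesssim\Lambda^{-1}+(\e X)^{1/2}$, so $X\lesssim\Lambda^{-1}$. An integration by parts then gives
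\[
\Big|\int_{J'}e^{i\varphi}\alpha\,ds\Big|\lesssim\Lambda^{-1}+\int_{J'}\frac{\delta_1}{|q|}+X\lesssim\Lambda^{-1}.
\]
On $J$ we have $\int_J\rho^N\lesssim\Lambda$, and hence $\int_J\delta_1\lesssim\e\Lambda$. So $\alpha\rho^{-N}$ is a unimodular constant up to $O(\e\Lambda)$. Taking $q$ as the variable, we have $\rho^Nds=c^{-1}(1+O(\e^{1/5}))\,dq$ and $\varphi=\mathrm{const}+q^2/(2c)+O(\e^{1/5}\Lambda^2)$. Thus
\[
\Big|\int_Je^{i\varphi}\alpha\,ds\Big|=\frac1c\,\Big|\int_{q(J)}e^{iq^2/(2c)}\,dq\Big|+O(\e^{1/5}\Lambda^3).
\]
Finally, the part $|q|>\Lambda$ of the Fresnel integral is $O(\Lambda^{-1})$.
\end{proof}

Call a function of $(s,\xi)$ \emph{negligible} if its integral over $[t,t']$ is $O(\rho(t))$, uniformly in $t'\ge t\ge0$ and in $\xi$. Its integral over $[0,t]$ is then a function of $\xi$ of size $O(\e)$, plus $O(\rho(t))$. Any function that is $O(\s)$ is negligible.

\begin{lemma}\label{lemneg}
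Let $m\in\mathbb Z$, $g=g(r,\xi)$ and $g^\flat=g/(\jxi-m\Omega(r))$. Then $e^{-is\jxi}g\,e^{im\theta}$ is negligible if
\[
{\rm(a)}\quad|g^\flat|+|r\partial_rg^\flat|\lesssim r,\qquad\mbox{or}\qquad{\rm(b)}\quad|g|+|r\partial_rg|\lesssim r^{N+1}.
\]
\end{lemma}

\begin{proof}
Case (a) follows from \eqref{delta} and the identity
\begin{equation}\label{ibp}
e^{-is\jxi}g\,e^{im\theta}=\frac d{ds}\big[ie^{-is\jxi}g^\flat e^{im\theta}\big]-ie^{-is\jxi}\,\dd\big(g^\flat e^{im\theta}\big).
\end{equation}
Assume (b). If $m\le0$ then (a) holds, and if $N=2$ then $g=O(\s)$. Otherwise we integrate by parts against the bounded primitive in Lemma \ref{lemosc}. On $[t,\infty)$ the factor $r^{-N}g$ is $O(\rho(t))$, and its variation is $\lesssim\int_t^\infty|\dot r|\lesssim\rho(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii), (iv) and (v)}
Let $\cJ\by=\wt{y_*}+i\jxi\wt y$, so that $\cJ\cA=i\jxi\cJ$ and $\wt f=e^{-it\jxi}\cJ\bu$. The $L^1$ bound for the wave operators shows that $\psi$ is bounded. Since $\jxi^2\wt y=\wt{L^2y}$, it follows that $\|\cJ\by\|_{L^\infty}\lesssim\|\by\|_{1,1}$. From \eqref{dec} and \eqref{heq},
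\begin{equation}\label{duh}
\wt f(t)=\cJ\bh(0)+\int_0^te^{-is\jxi}\cJ(\bG+\bE+\bC)\,ds+e^{-it\jxi}\cJ\bb+e^{-it\jxi}\cJ P_c\bPhi .
\end{equation}

\smallskip\noindent
{\bf Step 1: Proof of (ii).}
The first term in \eqref{duh} is $O(\e)$ and the last is $O(\rho^2)$. The terms $\bE$ and $\bC$ are negligible, by \eqref{E} and \eqref{C1}. We show in \eqref{corr} below that the term $\bb$ equals $\cN+O(\e^{1/4}\rho)$. By \eqref{sharp1} and Lemma \ref{lemprof},
\[
\cJ\bG=\wt{G_N}\,z^N+\sum_mg_m(r,\xi)e^{im\theta}.
\]
Every $g_m$ with $m\le0$ satisfies (a) in Lemma \ref{lemneg}. Every $g_m$ with $m>0$ satisfies (b), except for $g_n$ in the threshold case.

In that case $\jxi-n\Omega\gtrsim r^2$ by \eqref{twist}, so $|(r\partial_r)^jg_n^\flat|\lesssim r^{n-2}$ for $j\le2$. If $n\ge3$, then (a) holds. There remains $n=2$, that is, $\lambda=1/2$ and $N=3$. Here we use \eqref{ibp}. By \eqref{ode},
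\[
\dd(g_2^\flat e^{2i\theta})=r^4\big(\chi_1\,r\partial_rg_2^\flat+2i\chi_2\,g_2^\flat\big)e^{2i\theta}+O(\s),
\]
whose contribution is negligible by (b). Moreover $g_2=r^2\wt{\phi^2}+O(r^3)$ and $\jxi-2\Omega=(\jxi-1+2\beta r^2)(1+O(r))$. So the boundary terms equal $\cT$, up to $O(\rho(t))$ and a time-independent $O(\e)$. This proves \eqref{asy}.

\smallskip\noindent
{\bf Step 2: Proof of (iv).}
For $N=2$ we have $\rho^3\le\s$. So \eqref{ode} gives $\dot\theta=\lambda-\beta\rho^2+c'r^2\sin2\theta+O(\s)$ for a constant $c'$. Also $\frac d{dt}(r^2\cos2\theta)=-2\lambda r^2\sin2\theta+O(\s)$. Integrating,
\[
\theta=\lambda t-\frac\beta{2\gamma}\log(1+2\gamma\e^2t)+\Psi+O(\rho),\qquad\Psi=\theta(0)+O(\e).
\]
Hence $z=z_*+O(\rho^2)$, and $z^2-z_*^2=O(\s)$ is negligible.

\smallskip\noindent
{\bf Step 3: Proof of (v).}
By (ii) and the bound $\cN=O(\e^2)$ in Section \ref{seccorr}, we have $\wt f-\cT=\wt{G_N}\int_0^te^{-is\jxi}z^N\,ds+O(\e)$. We apply Lemma \ref{lemosc} with $m=N$ and $\omega=\jxi$. Then
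\[
q=N\beta\rho^{-N}\big(d-\rho^2+O(\rho^3)\big),\qquad\rho(t_1)=\e+O(\e^2).
\]
Assume the conditions in (v). If $t\le t_1$, the indicator in \eqref{plateau} vanishes and the integral is $O(\e^{1/5})$. If $t\ge t_1$, then $|q(t_1)|,|q(t)|\gtrsim\e^{-1/2}$, and their signs differ exactly when $\rho(t)^2<d<\e^2$. The full Fresnel integral has modulus $\sqrt{2\pi c}$, which gives \eqref{plateau}.

Since $|\cT|\lesssim\e^2/(\e^2+\jxi-1)$, we also get $\|\wt f\|_{L^\infty}\lesssim1$. For the lower bound, \eqref{FGR} and the continuity of $\wt{G_N}$ provide $\xi$ with $\jxi=N\varpi(t_1)$ and $|\wt{G_N}(\xi)|\gtrsim1$. Then $q(t_1)=0$, and $q(t)\gtrsim1$ for $t\ge\e^{-N}$ by \eqref{qdot}. The function $\int_0^x\sin(q^2/(2c))\,dq$ is positive for $x>0$ and has a positive limit, so $|\wt f(t,\xi)|\gtrsim1$. \qed

\begin{remark}[Optimality of the rate]\label{sharp}
Suppose that $\lambda\ne1/2$, so that $N+1<2n$, and that $\wt{G_{N+1}}$ does not vanish identically on $\jxi=(N+1)\lambda$. Then the remainder $\mathrm{Rem}(t,\xi)$ in \eqref{asy} is not $o(\rho(t))$ in $L^\infty_\xi$. Indeed, near that sphere $g_m^\flat=O(r^2)$ for $m\ne N+1$, and $g_{N+1}=r^{N+1}\wt{G_{N+1}}+O(r^{N+2})$. The proof of Lemma \ref{lemneg} then gains a factor $\rho$ on all terms but one, and
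\[
\mathrm{Rem}(t')-\mathrm{Rem}(t)=\wt{G_{N+1}}\int_t^{t'}e^{-is\jxi}z^{N+1}\,ds+O(\e^{1/4}\rho(t)).
\]
Take $t\ge\e^{-N}$, $\jxi=(N+1)\varpi(t)$ and $t'=t+c_0\rho(t)^{-N}$, with $c_0$ a small constant. The phase varies by $O(c_0+\e)$ on $[t,t']$, so the integral has size $c_0\rho(t)$.
\end{remark}

\section{Estimating the correction}\label{seccorr}

Let $\cJ_0\by=\wh{y_*}+i\jxi\wh y$. Then \eqref{defN} reads $\cN=e^{-it\jxi}\cJ_0\bB(\bu,\bu)$, and Lemma \ref{lembil} gives
\begin{equation}\label{L2L2}
\|\cJ_0\bB(\by,\bp)\|_{L^\infty}\lesssim\|\bB(\by,\bp)\|_{1,1}\lesssim\|\by\|_{l,2}\|\bp\|_{l,2}.
\end{equation}
In particular $\|\cN(t)\|_{L^\infty}\lesssim\e^2$.

\smallskip\noindent
{\bf Step 1: Removing the potential.}
Since $\psi$ is bounded, the Lippmann-Schwinger equation gives $|\psi(x,\xi)-e^{ix\cdot\xi}|\lesssim\jx^{-1}$, uniformly in $\xi$. Also $\jxi^2(\wt y-\wh y)=\wt{L^2y}-\wh{L^2y}+\wh{Vy}$. Using $\jx^{-1}\in L^4$ and \eqref{B}, we find
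\[
\|(\cJ-\cJ_0)\bb\|_{L^\infty}\lesssim\|\bb\|_{1,4/3}\lesssim\|\bb\|_{1,1}^{1/4}\|\bb\|_{1,3/2}^{3/4}\lesssim\e^{1/2}\|\bv\|_{l,3}^{3/2}\lesssim\e^{3/8}(\e\s)^{1/2}\lesssim\e^{3/8}\rho .
\]
Moreover $\|\bB(\bu,\bu)-\bb\|_{1,1}\lesssim\|\bPhi\|_{l,1}\|\bPhi+2\bv\|_{l,\infty}\lesssim\rho^2$. Hence
\begin{equation}\label{corr}
\big\|e^{-it\jxi}\cJ\bb-\cN\big\|_{L^\infty}\lesssim\e^{1/4}\rho ,
\end{equation}
which is the estimate used in Section \ref{secasy}.

\smallskip\noindent
{\bf Step 2: Proof of (iii).}
By (i) and \eqref{L2L2}, we may replace $w(t)$ in \eqref{defN} by $e^{it\jnab}w_\infty$. The resulting expression and $\cQ(t\xi)$ are both bounded quadratic functions of $w_\infty\in H^l$, uniformly in $(t,\xi)$. So it suffices to prove the convergence when $\wh{w_\infty}\in C_c^\infty$. Then \eqref{defN} is supported in a fixed ball of frequencies $\xi$.

If $\iota=\iota'$, the phase $\jeta+\langle\xi-\eta\rangle$ is uniformly convex on the support, so these terms are $O(t^{-1/2})$ by van der Corput's lemma. The two other terms add up to
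\[
\frac{i\,e^{-it\jxi}}{2(2\pi)^{3/2}}\int_{\R^3}\frac{e^{it(\jeta-\langle\eta-\xi\rangle)}\,\wh{w_\infty}(\eta)\,\overline{\wh{w_\infty}(\eta-\xi)}}{\jeta\langle\eta-\xi\rangle\big(\jxi-\jeta+\langle\eta-\xi\rangle\big)}\,d\eta .
\]
On the support, the $\eta$-gradients of $\jeta-\langle\eta-\xi\rangle$ and $\xi\cdot\eta/\jeta$ have size $\approx|\xi|$, and their higher derivatives are $O(|\xi|)$. So this integral and $\cQ(t\xi)$ are both $O(|t\xi|^{-1})$. For $|t\xi|\le t^{1/4}$, Taylor expansion in $\xi$ shows that the integral equals $ie^{-it}\cQ(t\xi)+O(t^{-1/2})$. This proves the uniform convergence.

Finally, $\|u(t)\|_{L^\infty}\to0$, so conservation of energy gives $\frac12\|w_\infty\|_{L^2}^2=\cH(\bu(0))\approx\e^2$. Since $\|w_\infty\|_{H^1}\lesssim\e$, it follows that $\cQ(0)\approx\|w_\infty\|_{H^{-1}}^2\approx\e^2$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
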